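# A local limit theorem and a scaling limit for the circumference of sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anastos, Erde, Kang and Pfenninger proved that the circumference of $G(n,c/n)$ is asymptotically normal for $c\ge20$, and asked whether it satisfies a local limit theorem. We prove that it does, with error $O(1/n)$. This gives the optimal rate in their theorem, the mean up to an additive constant, and a formula for the limiting variance. We also show that for every $c>1$ the circumference has a scaling limit and at least linear variance. Both facts were previously known only for $c\ge 20$.

## 1. Introduction

### 1.1. Motivation and results

The *circumference* $L(G)$ of a graph $G$ is the length of its longest cycle. We study $L=L(G)$ for $G\sim G(n,c/n)$ with $c>1$ fixed. Ajtai, Komlós and Szemerédi [1] showed that $L$ is linear in $n$ with high probability (whp). Frieze [11] showed that the proportion of vertices missed by a longest cycle is asymptotic to $(c+1)e^{-c}$ as $c\to\infty$; for $c$ close to $1$, see [12]. Anastos and Frieze [5] proved that $L/n$ converges when $c$ is sufficiently large, and Anastos [2] extended this to $c\ge20$. The most precise known result on the distribution of $L$ is the following.

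**Theorem 1.1** (Anastos, Erde, Kang and Pfenninger [3]). *For $c\ge20$, the variable $(L-\mathbb E[L])/\sqrt{\mathbb V[L]}$ converges in distribution to $\mathcal N(0,1)$. Moreover $\mathbb V[L]/n\to\sigma^2$, where $C_1e^{-10c}\le\sigma\le C_2c^{1/2}$ for constants $C_1,C_2>0$.*

This gives no rate of convergence, and the mean was known only up to $o(n)$. The authors of [3] ask for a sharper estimate of the mean, for the dependence of $\sigma$ on $c$, and for a local limit theorem. Our main result answers all three questions.

**Theorem 1.2.** *Let $c\ge20$. There are constants $f=f(c)$ and $\sigma=\sigma(c)>0$, given explicitly in (2.2) and (B.1), such that the following hold with*
$$\gamma_n(k):=\frac1{\sigma\sqrt{2\pi n}}\exp\Big(-\frac{(k-fn)^2}{2\sigma^2n}\Big).$$

1. *$\sup_{k\in\mathbb Z}|\mathbb P[L=k]-\gamma_n(k)|=O(n^{-1})$ and $\sum_{k\in\mathbb Z}|\mathbb P[L=k]-\gamma_n(k)|=O(n^{-1/2})$.*
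2. *$\mathbb E[L]=fn+O(1)$ and $\mathbb V[L]=\sigma^2n+O(\sqrt n)$.*
3. *$\sigma^2=(c+1)e^{-c}+O(c^7e^{-2c})$ as $c\to\infty$.*

Moving the centre of $\gamma_n$ by $O(1)$ changes its values by $O(1/n)$. So (1) and (2) give the local limit theorem in the form proposed in [3], with relative error $O(n^{-1/2})$. They also show that the convergence in Theorem 1.1 has rate $O(n^{-1/2})$ in Kolmogorov distance. This rate is optimal, since $L$ has atoms of that order.

For $1<c<20$, even the convergence of $L/n$ is left open in [3], and we know of no later progress. Our second theorem settles it, and extends the linear lower bound on the variance to the whole supercritical regime.

**Theorem 1.3.** *There is a continuous function $f:(1,\infty)\to(0,1]$ such that, for every $c>1$,*

1. *$L/n\to f(c)$ in probability, and the same holds for the length of the longest path;*
2. *$\mathbb V[L]=\Omega(n)$.*

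We do not prove asymptotic normality for $c<20$.

### 1.2. Proof methods

For Theorem 1.2 we start, as [3] does, from Anastos's formula $L=n-\Phi$. Here $\Phi$ is a sum over the components left after deleting the strong $4$-core $S$. Instead of approximating $\Phi$ locally, we compute the joint law of $(|S|,\Phi)$. Given $|S|$, the numbers of components of each type are independent Poisson variables conditioned on one linear equation. This leads to point probabilities of the form $n^{-1}Ae^{-nI}$. The remaining difficulty is to locate the minimum of $I$ and to show that it is non-degenerate. We do both without numerical estimates, by comparing the conditional and unconditional laws of the number of isolated vertices.

For Theorem 1.3 we replace the cycle by a subgraph of maximum degree two, and charge a penalty $\lambda$ for each vertex of degree one. The optimum can be approximated by a local algorithm, so it has a scaling limit. Sprinkling with edge probability $\delta/n$ joins the components of an optimal subgraph into a long cycle, provided that there are far fewer than $\delta n$ of them. However, reserving the sprinkled edges may cost order $\lambda\delta n$, so the trivial bound of $O(n/\lambda)$ components is not enough. The key step improves it to $O(n/\lambda^{3/2})$.

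### 1.3. Main contributions of the paper

The new ingredients are the exact law of the components outside the strong $4$-core (Section 4.1), the localisation argument (Section 4.2), and the bound on the number of components of an optimal subgraph (Section 5.2).

Several other ideas come from earlier work. Coja-Oghlan, Cooley, Kang and Skubch [9] obtained a local limit theorem for the $k$-core by counting graphs according to their core and mantle; a different route to its central limit theorem is in [4]. Conditioned Poisson variables are standard for labelled structures [6], and graphs of given minimum degree were enumerated by Pittel and Wormald [16]. Relaxing a cycle to a union of cycles appears in the non-rigorous work of Marinari and Semerjian [13]. Our local algorithm follows those of Nguyen and Onak [15] and Elek and Lippner [10] for matchings, and our switchings are related to Pósa's rotations [17]. The sprinkling step uses the depth-first search argument of [7], and Theorem 1.3(2) uses Chatterjee's coupling method [8].

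### 1.4. Structure of the paper

Section 2 deduces Theorem 1.2 from two lemmas. Section 3 lists the tools we use, and Section 4 proves the two lemmas. Theorem 1.3 is proved in Section 5, and Section 6 discusses open problems. Two calculations are deferred to the appendices.

## 2. Proof of Theorem 1.2

Throughout Sections 2 and 4, $c\ge20$ is fixed.

### 2.1. The strong 4-core and its mantle

For $A\subseteq V(G)$, let $N(A)$ be the set of vertices outside $A$ with a neighbour in $A$. Call $A$ *strong* if every vertex of $A\cup N(A)$ has at least four neighbours in $A$. A union of strong sets is strong, so there is a largest one, the *strong $4$-core* $S$. The *mantle* is $G-S$. Its vertices are *purple* if they have a neighbour in $S$, and *red* otherwise.

Let $H$ be a graph with purple vertices $P_H$ and red vertices $R_H$, and let $|H|$ be its order. Write $u(H)$ for the least number of red vertices missed by a family of vertex-disjoint paths with purple endpoints. This quantity is additive over components. Put $\Phi:=u(G-S)$ and $K:=\log^4n$. Let $\mathcal K$ be the event that every component of the mantle has at most $K$ vertices.

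**Theorem 2.1** (Anastos [2, Lemma 7(b) and Theorem 11]). *With probability $1-O(n^{-2})$, the event $\mathcal K$ holds and $L=n-\Phi$.*

Call a coloured graph $H$ *irreducible* if, for every non-empty $A\subseteq V(H)$, some red vertex of $A\cup N(A)$ has at most three neighbours in $A$. A *piece* is a connected irreducible coloured graph with vertex set $\{1,\dots,j\}$ for some $j\ge1$.

**Lemma 2.2.** *Let $S'\subseteq V(G)$. Colour the vertices of $N(S')$ purple and the other vertices outside $S'$ red. Then $S'=S$ if and only if every vertex of $S'$ and every purple vertex has at least four neighbours in $S'$, and every component of $G-S'$ is irreducible. Moreover, every irreducible $H$ satisfies $|H|\le4|R_H|$.*

*Proof.* The degree condition says that $S'$ is strong. Assume this, and let $A$ be disjoint from $S'$. Red vertices have no neighbours in $S'$. Hence $S'\cup A$ is strong exactly when every red vertex of $A\cup N(A)$ has at least four neighbours in $A$. This can be checked in each component of $G-S'$ separately, which proves the equivalence.

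For the last statement, start with $A=V(H)$. While $A\ne\varnothing$, choose a red vertex of $A\cup N(A)$ with at most three neighbours in $A$, and remove it and its neighbours from $A$. Each step removes between one and four vertices, and no red vertex is chosen twice. ∎

### 2.2. The rate function

Let $T(w):=\sum_{d\ge4}w^d/d!$ and $\beta(\theta):=e^{-c}T(c\theta)$. On $[0,1]$ the function $\beta$ is increasing and takes values in $[0,1]$. For each piece $H$ that is a tree, put
$$\omega_H(\theta):=\frac{c^{|H|-1}\beta(\theta)^{|P_H|}e^{-c|R_H|}}{|H|!}.$$
Summing over all such pieces, define
$$\tau(\theta,a,b):=\sum_H\omega_H(\theta)e^{a|H|+bu(H)}.$$
By Cayley's formula and Lemma 2.2,
$$\sum_{|H|=j}\omega_H(\theta)\le\frac{j^{j-2}2^jc^{j-1}e^{-cj/4}}{j!}\le(2ce^{1-c/4})^j\le0.74^j.\tag{2.1}$$
Thus $\tau$ is smooth for $\theta\in[0,1]$ and $|a|,|b|\le1/10$. Subscripts on $\tau$, and on $\Xi$ below, denote partial derivatives.

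The function $\theta\mapsto1-\theta-\tau_a(\theta,0,0)$ has derivative at most $-1$ and is negative at $1$. It is positive at $0$, because only red trees contribute there and $\tau_a(0,0,0)\le\sum_{j\ge1}(ce^{1-c})^j<1$. Let $\theta_*\in(0,1)$ be its unique zero, and set
$$\varphi_*:=\tau_b(\theta_*,0,0),\qquad f:=1-\varphi_*.\tag{2.2}$$

For $\theta>0$, let $h_\theta(w):=\theta\log T(w)-w^2/(2c)$. Since $T'/T=1+w^3/(6T)$ is decreasing, we have $h_\theta''\le-1/c$. So $h_\theta$ has a unique maximiser $w_\theta>0$, which is smooth in $\theta$. Define
$$g(\theta):=-\theta\log\theta-(1-\theta)+\tfrac c2-c\theta+h_\theta(w_\theta),$$
$$\Xi(\theta,a,b):=g(\theta)+\tau(\theta,a,b)-(1-\theta)a.$$

A single red vertex and a red–purple edge are pieces, with $(|H|,u(H))$ equal to $(1,1)$ and $(2,1)$ respectively. Hence the Hessian $\Gamma$ of $\tau$ in $(a,b)$ is positive definite for $\theta>0$. By the implicit function theorem, for $(\theta,\varphi)$ near $(\theta_*,\varphi_*)$ the equations
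$$\tau_a=1-\theta,\qquad\tau_b=\varphi\tag{2.3}$$
have a smooth solution $(a,b)$ that vanishes at $(\theta_*,\varphi_*)$. At this solution, put
$$I(\theta,\varphi):=b\varphi-\Xi(\theta,a,b).$$

The next two lemmas are proved in Section 4.

**Lemma 2.3.** *Let $\mathcal E$ be the event that $\mathcal K$ holds, $\big||S|-\theta_*n\big|\le n^{0.6}$ and $|\Phi-\varphi_*n|\le n^{0.6}$. Then $\mathbb P[\mathcal E]=1-O(n^{-2})$.*

**Lemma 2.4.** *There is a smooth positive function $A$ such that, uniformly for $(\theta,\varphi)=(s/n,k/n)$ in a fixed neighbourhood of $(\theta_*,\varphi_*)$,*
$$\mathbb P[|S|=s,\ \Phi=k,\ \mathcal K]=\big(1+O(n^{-1/2})\big)\,n^{-1}A(\theta,\varphi)\,e^{-nI(\theta,\varphi)}.$$

### 2.3. Proof of Theorem 1.2

Since probabilities are at most $1$, Lemma 2.4 implies that $I\ge0$ near $(\theta_*,\varphi_*)$. By Lemma 2.3, one of the $O(n^{1.2})$ pairs $(s,k)$ allowed by $\mathcal E$ has probability at least $n^{-2}$. Hence $I(\theta_*,\varphi_*)=0$, and this point is a local minimum. Let $Q$ be the Hessian of $I$ there.

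We claim that $Q$ is positive definite. Otherwise it has a unit null vector $v$. Choose an integer point $(s,k)$ within distance $1$ of $n(\theta_*,\varphi_*)+2n^{0.6}v$. Taylor's theorem gives $nI(s/n,k/n)=O(n^{-0.2})$, so this point has probability $\Omega(1/n)$ by Lemma 2.4. It is not allowed by $\mathcal E$, which contradicts Lemma 2.3.

Write $z:=n^{-1/2}(s-\theta_*n,\,k-\varphi_*n)$. For pairs allowed by $\mathcal E$,
$$nI=\tfrac12z^{\mathsf T}Qz+O(|z|^3/\sqrt n),$$
and this error is $o(1)$. For all other pairs $|z|>n^{0.1}$. Thus there are constants $A_0,\kappa>0$ such that, for all $(s,k)\in\mathbb Z^2$,
$$\mathbb P[|S|=s,\ \Phi=k,\ \mathcal E]=A_0n^{-1}e^{-z^{\mathsf T}Qz/2}+O\big(n^{-3/2}e^{-\kappa|z|^2}\big).$$

Put $\sigma^2:=(Q^{-1})_{22}>0$. Summing over $s$, and comparing the sum with an integral, gives
$$\mathbb P[\Phi=k,\ \mathcal E]=A_1\gamma_n(n-k)+O\big(n^{-1}e^{-\kappa(k-\varphi_*n)^2/n}\big)$$
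for a constant $A_1$, after decreasing $\kappa$ if necessary. Summing over $k$ shows that $A_1=1$. By Theorem 2.1 and Lemma 2.3,
$$\mathbb P[L=k]=\gamma_n(k)+O\big(n^{-1}e^{-\kappa(k-fn)^2/n}\big)+\varepsilon_k,\tag{2.4}$$
where $\sum_k|\varepsilon_k|=O(n^{-2})$ and $\varepsilon_k=0$ unless $0\le k\le n$. This proves (1).

Now multiply (2.4) by $(k-fn)^i$, for $i=1,2$, and sum over $k$. The error terms contribute $O(n^{(i-1)/2})$. We obtain $\mathbb E[L-fn]=O(1)$ and $\mathbb E[(L-fn)^2]=\sigma^2n+O(\sqrt n)$, which proves (2). Part (3) is proved in Appendix B. ∎

## 3. Notation and Preliminaries

Put $p:=c/n$, $q:=1-p$ and $\rho:=p/q$. Implied constants may depend on $c$ unless stated otherwise, and $\kappa$ denotes a positive constant. We write $B(v,r)$ for the ball of radius $r$ about $v$.

We use Bernstein's inequality in the following form. If $Z$ is a linear combination of independent Poisson variables with coefficients in $[0,K]$, then
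$$\mathbb P[|Z-\mathbb EZ|\ge t]\le2\exp\Big(-\frac{t^2}{2\mathbb V[Z]+2Kt/3}\Big).\tag{3.1}$$

If a graph parameter $Z$ changes by $O(1)$ when an edge is added, then in $G(n,c/n)$ we have, by [18, Corollary 1.4],
$$\mathbb P[|Z-\mathbb EZ|\ge t]\le2\exp\big(-\Omega(t^2/(n+t))\big).\tag{3.2}$$

**Theorem 3.1** (McKay [14]). *Let $\mathbf d$ be a degree sequence with sum $2t$ and maximum $\Delta$. Write the number of simple graphs with these degrees as $\chi(\mathbf d)(2t-1)!!/\prod_id_i!$. If $\Delta^4=o(t)$, then*
$$\chi(\mathbf d)=\exp\big(-\nu-\nu^2+O(\Delta^4/t)\big),\qquad\nu:=\frac1{4t}\sum_id_i(d_i-1).$$

For every $\mathbf d$ we have $0\le\chi(\mathbf d)\le1$, since $\chi(\mathbf d)$ is the probability that the configuration model is simple.

## 4. The law of the mantle

### 4.1. An exact formula

In this section $H$ ranges over all pieces with at most $K$ vertices. For $0\le s\le n$, write $m:=n-s$ and $\theta:=s/n$. Let $D_s$ be the probability that every vertex of $G(s,p)$ has degree at least four, and let $\alpha_s:=\mathbb P[\mathrm{Bin}(s,p)\ge4]$. Define
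$$\mu_H:=\frac{n^{|H|}\rho^{e(H)}(q^m\alpha_s)^{|P_H|}q^{n|R_H|}}{|H|!},\qquad B_s:=\frac{n!}{s!}\,D_s\,q^{\binom m2}(nq^m)^{-m}.$$
Let $Y_H$ count the components of the mantle that become $H$ when their vertices are relabelled in increasing order.

**Lemma 4.1.** *If $x=(x_H)$ is a vector of non-negative integers with $\sum_H|H|x_H=m$, then*
$$\mathbb P[|S|=s,\ \mathcal K,\ Y=x]=B_s\prod_H\frac{\mu_H^{x_H}}{x_H!}.$$

*Proof.* There are $\binom ns$ choices for $S$. There are then $m!/\prod_H(|H|!^{x_H}x_H!)$ choices for the coloured mantle. By Lemma 2.2, each choice occurs with probability
$$D_s\,q^{\binom m2}\prod_H\big(\rho^{e(H)}\alpha_s^{|P_H|}q^{s|R_H|}\big)^{x_H},$$
because the conditions concern disjoint sets of vertex pairs. Multiplying gives the formula. ∎

For real $a,b$, let $\mathbb P_{s,a,b}$ be the law of independent Poisson variables $X_H$ with means $\mu_He^{a|H|+bu(H)}$. Let $\Lambda_s(a,b)$ be the sum of these means, and put
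$$N:=\sum_H|H|X_H,\qquad U:=\sum_Hu(H)X_H.$$
Lemma 4.1 has two consequences. First, for every $a$, the law of $Y$ given $|S|=s$ and $\mathcal K$ is $\mathbb P_{s,a,0}[\,\cdot\mid N=m]$. Second, for all $a$ and $b$,
$$\mathbb P[|S|=s,\ \Phi=k,\ \mathcal K]=B_s\,e^{\Lambda_s(a,b)-am-bk}\;\mathbb P_{s,a,b}[N=m,\ U=k].\tag{4.1}$$

**Lemma 4.2.** *There is a smooth function $\tau_1$ such that, uniformly for $0\le s\le n$ and $|a|,|b|\le1/10$,*
$$\Lambda_s(a,b)=n\tau(\theta,a,b)+\tau_1(\theta,a,b)+O(1/n).$$
*This expansion may be differentiated any fixed number of times in $a$ and $b$.*

*Proof.* There are at most $j^{j-2}j^{2t}$ connected graphs on $j$ labelled vertices with $j-1+t$ edges. As in (2.1), the pieces with $j\le K$ vertices and at least $j+1$ edges therefore have total weight $\sum\mu_H=O(n^{-1}0.75^j)$.

Now let $e(H)\in\{j-1,j\}$, where $j=|H|\le K$. Then $n^{e(H)-j}\mu_H$ is a smooth function of $(\theta,1/n)$. Its derivatives of order $r$ are $O(j^rc^je^{-c|R_H|}/j!)$, and for a tree its value at $1/n=0$ is $\omega_H(\theta)$. Expand it in $1/n$, to first order for trees and to order zero for unicyclic pieces, and sum over $H$.

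Since $u(H)\le|H|$ and $0.75e^{0.2}<1$, all the resulting series converge geometrically, even after multiplication by a fixed power of $j$. Extending them to $j>K$ costs $o(1/n)$. ∎

The next lemma is proved in Appendix A.

**Lemma 4.3.** *There is a smooth function $g_1$ such that, uniformly for $\theta$ in compact subsets of $(0,1)$,*
$$B_s=\exp\big(ng(\theta)+g_1(\theta)+O(n^{-1/2})\big).$$

### 4.2. Proof of Lemma 2.3

We use the index $0$ for the piece consisting of one red vertex. Then $\mu_0=nq^n$, and $Y_0$ is the number of isolated vertices of $G$. By (3.2), with probability $1-O(n^{-2})$,
$$|Y_0-\mu_0|\le n^{0.55}.\tag{4.2}$$
Since $m\ge Y_0$, it suffices to consider values of $s$ with $m\ge\mu_0/2$.

Fix such an $s$, and choose $a=a(s)$ so that $N$ has mean $m$ under $\mathbb P_{s,a,0}$. This is possible because the mean increases continuously from $0$ to $\infty$ with $a$. If $a\le0$, then
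$$m\le e^a\sum_H|H|\mu_H=O(e^an).$$
So $e^a=\Omega(1)$ in all cases. The mean $\mu_0e^a$ of $X_0$ is at most $m$, and is therefore $\Theta(n)$.

The variances of $N$ and $U$ are at most $Kn$. By Chebyshev's inequality, $N-X_0$ lies within $\sqrt{2Kn}$ of its mean with probability at least $1/2$. Independently of this, $X_0$ takes any given integer value within $\sqrt{2Kn}$ of its own mean with probability at least $e^{-O(K)}$. Hence
$$\mathbb P_{s,a,0}[N=m]\ge e^{-O(K)}.$$

By (3.1), each of $X_0$ and $U$ is within $n^{0.55}$ of its mean, except with probability $\exp(-\Omega(n^{0.1}/K))$. A bound of the same form therefore holds after conditioning on $N=m$. So, given $|S|=s$ and $\mathcal K$, with probability $1-O(n^{-2})$ uniformly in $s$,
$$|Y_0-\mu_0e^a|\le n^{0.55},\qquad|\Phi-\partial_b\Lambda_s(a,0)|\le n^{0.55}.\tag{4.3}$$

Using Theorem 2.1, we conclude that $\mathcal K$, (4.2) and (4.3) all hold for $s=|S|$ with probability $1-O(n^{-2})$. Comparing (4.2) with (4.3) gives $a=O(n^{-0.45})$. Lemma 4.2 now yields
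$$1-\theta=n^{-1}\partial_a\Lambda_s(a,0)=\tau_a(\theta,0,0)+O(n^{-0.45}).$$
Since $1-\theta-\tau_a(\theta,0,0)$ has derivative at most $-1$, it follows that $\theta=\theta_*+O(n^{-0.45})$. Finally, (4.3) gives $\Phi=\varphi_*n+O(n^{0.55})$. ∎

### 4.3. Proof of Lemma 2.4

Choose $(a,b)$ as in (2.3). By Lemma 4.2, under $\mathbb P_{s,a,b}$ the vector $(N,U)$ has mean $(m,k)+O(1)$, covariance $n\Gamma+O(1)$ and third cumulants $O(n)$. For $t\in[-\pi,\pi]^2$, the characteristic function of $(N-m,U-k)$ is $e^{\psi(t)}$, where
$$\psi(t)=\sum_H\mathbb E[X_H]\big(e^{i(t_1|H|+t_2u(H))}-1\big)-i(t_1m+t_2k).$$
Taylor's theorem gives
$$\psi(t)=-\tfrac n2t^{\mathsf T}\Gamma t+O(|t|+n|t|^3).$$

The red vertex and the red–purple edge have means $\Omega(n)$, and their vectors $(1,1)$ and $(2,1)$ generate $\mathbb Z^2$. Hence $\operatorname{Re}\psi(t)\le-\kappa n|t|^2$ on the whole square. Using $|e^x-e^y|\le|x-y|\max(|e^x|,|e^y|)$, we obtain
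$$\int_{[-\pi,\pi]^2}\big|e^{\psi(t)}-e^{-nt^{\mathsf T}\Gamma t/2}\big|\,dt=O(n^{-3/2}).$$
Fourier inversion gives
$$\mathbb P_{s,a,b}[N=m,\ U=k]=\frac{1+O(n^{-1/2})}{2\pi n\sqrt{\det\Gamma}}.$$
Substituting this and Lemmas 4.2 and 4.3 into (4.1) proves the lemma, with $A=e^{g_1+\tau_1}/(2\pi\sqrt{\det\Gamma})$. ∎

## 5. Proof of Theorem 1.3

This section does not use Sections 2 and 4. A *2-matching* is a set $M$ of edges with maximum degree at most two. Its *ends* are the vertices of degree one, and $\operatorname{comp}(M)$ is the number of its paths and cycles. For an integer $\lambda\ge1$, put
$$W(M):=|M|-\lambda\cdot\#\{\text{ends of }M\},\qquad F_\lambda(G):=\max_{M\subseteq E(G)}W(M),$$
where the maximum is over 2-matchings. Then $L(G)\le F_\lambda(G)\le n$. Adding an edge to $G$ increases $F_\lambda$ by at most $2\lambda+1$ and never decreases it.

**Lemma 5.1.** *For fixed $c$ and $\lambda$, the limit $f_\lambda(c):=\lim_n\mathbb E[F_\lambda(G)]/n$ exists.*

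**Lemma 5.2.** *For every compact interval $J\subset(1,\infty)$ there is a constant $C$ with the following property. If $c\in J$, $\lambda\ge C$ is fixed, and $M$ attains $F_\lambda(G)$, then*
$$\mathbb E[\operatorname{comp}(M)]\le C\lambda^{-3/2}n+o(n).$$

**Lemma 5.3.** *Fix $\delta>0$, $0<\varepsilon\le1/4$ and an integer $k\ge1/\varepsilon$ with $\delta\varepsilon^4k\ge2$. Let $M$ be a 2-matching on $n$ vertices, and let $G_2\sim G(n,\delta/n)$. Then whp, uniformly in $M$,*
$$L(M\cup G_2)\ge|M|-k\operatorname{comp}(M)-8\varepsilon n-4k.$$

*Proof of Theorem 1.3(1).* Take $\lambda$ large, and set
$$\delta=\lambda^{-9/8},\qquad k=\lceil\lambda^{5/4}\rceil,\qquad\varepsilon=\lambda^{-1/40}.$$
Couple $G$ so that it contains independent graphs $G_1\sim G(n,(c-\delta)/n)$ and $G_2\sim G(n,\delta/n)$. Let $M$ attain $F_\lambda(G_1)$. Then
$$\mathbb E|M|\ge\mathbb E[F_\lambda(G_1)]\ge\mathbb E[F_\lambda(G)]-(2\lambda+1)\delta n/2.$$
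By Lemmas 5.2 and 5.3,
$$0\le\mathbb E[F_\lambda(G)-L(G)]\le C'\lambda^{-1/40}n+o(n),\tag{5.1}$$
where $C'$ is uniform for $c$ in compact subsets of $(1,\infty)$.

Thus the upper and lower limits of $\mathbb E[L]/n$ are both within $C'\lambda^{-1/40}$ of $f_\lambda(c)$. Letting $\lambda\to\infty$, they have a common value $f(c)$, and $f_\lambda\to f$ uniformly on compact sets. Each $f_\lambda$ is Lipschitz, so $f$ is continuous.

By (3.2), $F_\lambda(G)/n\to f_\lambda(c)$ in probability. Together with (5.1), this gives $L/n\to f(c)$ in probability, and $f(c)>0$ by [1]. The longest path has length between $L-1$ and $F_\lambda(G)+2\lambda$, so it has the same limit. ∎

### 5.1. Proof of Lemma 5.1

Extend $W$ to arbitrary edge sets by $W(M)=\sum_vy(d_M(v))$, where
$$y(0)=0,\qquad y(1)=\tfrac12-\lambda,\qquad y(d)=1-2\lambda(d-2)\quad(d\ge2).$$
Consecutive values of $y$ differ by at most $2\lambda$. Deleting an edge at a vertex of degree at least three increases $W$.

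Fix $\varepsilon>0$ and put $k=\lceil128\lambda/\varepsilon\rceil$. Let $G'$ be an $n$-vertex graph with maximum degree at most $\Delta$. Given a 2-matching $M$ in $G'$, call $v$ *improvable* if some 2-matching of larger value differs from $M$ only in edges inside $B(v,k+1)$.

**Claim.** *If $W(M)\le F_\lambda(G')-\varepsilon n$, then at least $\eta n$ vertices are improvable, where $\eta=\varepsilon/(32\lambda k)$.*

*Proof of Claim.* Let $M^*$ be optimal. At each vertex $v$, divide the incident edges of $M\triangle M^*$ into blocks. First form as many pairs as possible with one edge from $M$ and one from $M^*$. The remaining edges, of which there are at most two, form a final block. Switching a union of blocks gives $v$ degree $d_{M^*}(v)$ if the final block is included, and degree $d_M(v)$ otherwise.

Linking the two edges of each block of size two decomposes $M\triangle M^*$ into open and closed trails. Cut the long ones so that every resulting trail $Z$ has at most $k$ edges. Since $|M\triangle M^*|\le2n$, this can be done by breaking at most $4n/k$ blocks. At a vertex with no broken block,
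$$\sum_Z\big(y(d_{M\triangle Z}(v))-y(d_M(v))\big)=y(d_{M^*}(v))-y(d_M(v)).$$
At any other vertex, the two sides differ by at most $16\lambda$. Therefore
$$\sum_Z\big(W(M\triangle Z)-W(M)\big)\ge\varepsilon n-64\lambda n/k\ge\varepsilon n/2.$$

Each term is at most $4\lambda k$, so at least $4\eta n$ terms are positive. For such a trail $Z$, delete edges of $M\triangle Z$ at vertices of degree at least three until a 2-matching remains. These vertices lie on $Z$, so every vertex of $Z$ is improvable. Each vertex lies on at most four trails, and the claim follows. ∎

Start with the empty 2-matching and proceed in rounds. In each round, give the vertices independent uniform labels. Every improvable vertex $v$ whose label is the smallest in $B(v,2k+2)$ makes a uniformly chosen improvement inside $B(v,k+1)$. These smaller balls are disjoint, so the result is a 2-matching, and the gains add up. Each gain is at least $1$.

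An improvable vertex acts with probability at least $1/b$, where $b=\sum_{i\le2k+2}\Delta^i$. The value never decreases and stays in $[0,n]$. So the 2-matching $M_r$ obtained after $r$ rounds satisfies
$$n\ge r\cdot\frac{\eta n}b\cdot\mathbb P[W(M_r)\le F_\lambda(G')-\varepsilon n].$$
For $r=\lceil b/(\eta\varepsilon)\rceil$, it follows that $\mathbb E[W(M_r)]$ is within $2\varepsilon n$ of $F_\lambda(G')$. Moreover, $\mathbb E[y(d_{M_r}(v))]$ is a bounded function of the isomorphism type of a ball about $v$, whose radius does not depend on $n$.

Now let $G'$ be obtained from $G$ by deleting all edges at vertices of degree greater than $\Delta$. For large $\Delta$, this changes $\mathbb E[F_\lambda]$ by at most $\varepsilon n$. Balls of fixed radius in $G$ converge in distribution to those of the Poisson$(c)$ Galton–Watson tree. Hence $\mathbb E[F_\lambda(G)]/n$ is within $3\varepsilon$ of a convergent sequence. Since $\varepsilon$ is arbitrary, the lemma follows. ∎

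### 5.2. Proof of Lemma 5.2

Here $\kappa$ and the constants in $O(\cdot)$ depend only on $J$. Put $\ell=\lfloor\lambda/3\rfloor$. Call a vertex *covered* if it meets an edge of $M$. Optimality of $M$ has two consequences.

- **(O1)** Every path component of $M$ has at least $2\lambda$ edges. Otherwise we could delete it and gain.
- **(O2)** There is no path $Z$ in $G$, of length at most $5\ell$ and joining two distinct ends, in which every covered interior vertex meets an edge of $M\cap Z$. Otherwise $M\triangle Z$ would be a 2-matching with two fewer ends and at most $5\ell<2\lambda$ fewer edges.

The *tail* of an end $v_1$ is the initial segment $v_1\dots v_\ell$ of its path in $M$. By (O1), distinct tails are disjoint.

For any path $v_1\dots v_\ell$ in $G$ and $1<i<\ell$, a *branch at $v_i$* is a path with $\ell$ edges that starts at $v_i$ and otherwise avoids $v_1,\dots,v_\ell$. Call $v_1\dots v_\ell$ *poor* if fewer than $\xi\ell$ of its vertices have a branch, where $\xi>0$ is a small constant chosen next.

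Let $\zeta$ be the survival probability of the Poisson$(c)$ branching process. It is standard that $c(1-\zeta)<1$, and by continuity this holds uniformly on $J$. Condition on a fixed sequence of $\ell$ vertices forming a path. The depth-$\ell$ explorations from its vertices, avoiding the path, converge jointly to independent Poisson$(c)$ trees. So the expected number of poor paths is at most
$$nc^{\ell-1}\,\mathbb P[\mathrm{Bin}(\ell-2,\zeta)<\xi\ell]+o(n)\le nc^{\ell-1}(e/\xi)^{\xi\ell}(1-\zeta)^{\ell-2-\xi\ell}+o(n).$$
For sufficiently small $\xi=\xi(J)$, this is $O(ne^{-\kappa\ell})+o(n)$.

Call an end $v$ *good* if its tail is not poor and $B(v,5\ell)$ induces a tree. The expected number of other ends is $O(ne^{-\kappa\ell})+o(n)$.

For each good end, choose one branch at each of $\lceil\xi\ell\rceil$ vertices of its tail. A *feeler* starts at the end, follows the tail to one of these vertices $v_i$, and then follows the chosen branch. It stops at the first covered vertex after $v_i$, which we call its *tip*. If there is no such vertex, it uses the whole branch and has no tip. A feeler has length at most $2\ell$. Its edges after $v_i$ lie outside $M$, because both $M$-edges at $v_i$ belong to the tail.

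*No uncovered vertex lies on two feelers.* For two feelers from the same end $v$, a common uncovered vertex would give a cycle in $B(v,5\ell)$. For feelers from different ends, follow the first until its first uncovered vertex on the second, and then follow the second backwards. The resulting path contradicts (O2).

*No two distinct tips are joined by a path in $M$ of length at most $\ell$.* Suppose they are. Follow the first feeler from its end $v$, then this path, and then the second feeler backwards. This walk never backtracks, since the last edge of each feeler lies outside $M$. It has length at most $5\ell$, so it stays in the tree induced by $B(v,5\ell)$ and is a path. In particular it joins two distinct ends, and it contradicts (O2).

Every component of $M$ that contains a tip has at least $\ell$ vertices. For paths this follows from (O1), and a shorter cycle would lie inside $B(v,3\ell)$ for a good end $v$. Hence the set $X$ of tips satisfies $|X|\le2n/\ell$.

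Feelers with the same tip have different penultimate vertices. Indeed, that vertex is either uncovered or is the vertex at which the feeler leaves its tail, and in both cases it determines the feeler. Also, at most $n/\ell$ feelers have no tip, since each of them contains $\ell$ uncovered vertices. By the Cauchy–Schwarz inequality,
$$\xi\ell\cdot\#\{\text{good ends}\}\le\frac n\ell+\sum_{x\in X}d_G(x)\le\frac n\ell+\Big(\frac{2n}\ell\sum_{x\in V(G)}d_G(x)^2\Big)^{1/2}.$$
Since $\mathbb E\sum_xd_G(x)^2=O(n)$, the expected number of good ends is $O(n\ell^{-3/2})$.

This bounds the number of path components. Finally, $M$ has at most $n/\lambda^2$ cycles longer than $\lambda^2$, and the expected number of other cycles, of length at most $\lambda^2$, in $G$ is $o(n)$. ∎

### 5.3. Proof of Lemma 5.3

Cut $M$ into $h\le n/k$ disjoint paths with $k$ vertices each, so that $kh\ge|M|-k\operatorname{comp}(M)$. Orient these paths, and put $b=\lceil\varepsilon k\rceil\le2\varepsilon k$ and $r=\lceil\varepsilon n/k\rceil$. We may assume $h\ge4r$, since otherwise the bound is trivial.

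Draw an arc from one path to another if $G_2$ joins the last $b$ vertices of the former to the first $b$ vertices of the latter. Given two disjoint sets of $r$ paths, the probability of no arc from the first set to the second is at most $e^{-\delta(rb)^2/n}\le e^{-\delta\varepsilon^4n}$. There are at most $4^{n/k}$ such pairs, so whp every pair has an arc.

Run depth-first search on this digraph. At some moment the finished and unvisited vertices are equally numerous. There is no arc from the former to the latter, so both sets have fewer than $r$ elements. The stack is then a directed path with more than $h-2r$ vertices. An arc from its last $r$ vertices to its first $r$ vertices closes a directed cycle with at least $h-4r$ vertices. This gives a cycle in $M\cup G_2$ of length at least
$$(h-4r)(k-2b)\ge kh-8\varepsilon n-4k.\qquad∎$$

### 5.4. Proof of Theorem 1.3(2)

Let $k=\lfloor\varepsilon\sqrt n\rfloor$, where $\varepsilon>0$ is small. In $G$, choose uniformly an ordered $k$-tuple of distinct isolated vertices and an ordered $k$-tuple of distinct edges. Subdivide the $i$th edge with the $i$th vertex, for each $i$, and call the result $G'$. If the choice is impossible, put $G'=G$. Whp a longest cycle contains a proportion $2f(c)/c+o(1)$ of the edges, so whp
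$$L(G')\ge L(G)+kf(c)/c.\tag{5.2}$$

Let $H$ be a graph with $n_0$ isolated vertices, and with $n_2\ge3k$ vertices of degree two that lie in no cycle of length at most four. There are at least $(n_2-3k)^k$ ordered $k$-tuples of distinct, pairwise non-adjacent vertices of the latter kind. Suppressing such a tuple, and keeping its vertices as isolated vertices, gives a simple graph with $e(H)-k$ edges and $n_0+k$ isolated vertices. Hence
$$\frac{\mathbb P[G'=H]}{\mathbb P[G=H]}\ge\Big(\frac{n_2-3k}{\rho\,(n_0+k)\,e(H)}\Big)^k.$$

By (3.2), and since $G$ has $O(1)$ short cycles in expectation, there is a constant $C$ with the following property. With probability at least $0.9$, the values of $n_0$, $n_2$ and $e(H)$ for $H=G$ are within $C\sqrt n$ of $e^{-c}n$, $c^2e^{-c}n/2$ and $cn/2$, respectively. For these graphs the ratio is at least $(1-O(n^{-1/2}))^k$, which exceeds $0.9$ if $\varepsilon$ is small. So the laws of $G$ and $G'$ are at total variation distance at most $0.2$.

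By (5.2), any interval of length less than $kf(c)/c$ contains both $L(G)$ and $L(G')$ with probability $o(1)$. It therefore contains $L(G)$ with probability at most $0.6+o(1)$. Taking such an interval centred at the mean, Chebyshev's inequality gives $\mathbb V[L]=\Omega(n)$. ∎

## 6. Discussion

The proof of Theorem 1.2 needs $c\ge20$ for Theorem 2.1 and for the geometric bound (2.1). The exact formula in Lemma 4.1 holds for every $c$, so it may help in locating the threshold for the strong $4$-core, another problem raised in [3].

For $1<c<20$, it remains open whether $\mathbb V[L]=O(n)$ and whether $L$ is asymptotically normal. The approximation (5.1) is too coarse for either question. It would also be interesting to know whether $f(1+\varepsilon)/\varepsilon^2$ converges as $\varepsilon\to0$.

## Appendix A. Proof of Lemma 4.3

Sum over degree sequences $\mathbf d\in\{4,5,\dots\}^s$ with even sum $2t$. In the notation of Theorem 3.1,
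$$D_s=q^{\binom s2}\sum_{\mathbf d}\frac{\rho^t(2t-1)!!\,\chi(\mathbf d)}{\prod_id_i!}.$$
We use the Gaussian moment formula
$$\rho^t(2t-1)!!=\sqrt{\frac2{\pi\rho}}\int_0^\infty w^{2t}e^{-w^2/(2\rho)}\,dw.$$
Let $\mathbb E_w$ refer to independent $d_i$ with $\mathbb P[d_i=d]=w^d/(d!\,T(w))$ for $d\ge4$. Set $\chi(\mathbf d)=0$ when the sum is odd. Since $1/\rho=n/c-1$,
$$D_s=q^{\binom s2}\sqrt{\frac2{\pi\rho}}\int_0^\infty e^{nh_\theta(w)+w^2/2}\,\mathbb E_w[\chi(\mathbf d)]\,dw.$$
Because $h_\theta''\le-1/c$ and $0\le\chi\le1$, the contribution from outside a fixed neighbourhood of $w_\theta$ is exponentially smaller than $e^{nh_\theta(w_\theta)}$.

The following hold uniformly for $w$ in a compact subset of $(0,\infty)$. The sum of the $d_i$ is even with probability $\frac12+O(e^{-\kappa n})$. Their maximum is at most $\log n$ with probability $1-O(1/n)$. With $\nu_w:=wT''(w)/(2T'(w))$, we have
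$$\nu-\nu_w=\frac{\sum_i\big(d_i(d_i-1)-2\nu_wd_i\big)}{2\sum_id_i}.$$
The numerator has mean zero and variance $O(n)$, and the denominator is at least $8s$. Thus $\mathbb E_w|\nu-\nu_w|=O(n^{-1/2})$, and Theorem 3.1 gives
$$\mathbb E_w[\chi(\mathbf d)]=\tfrac12e^{-\nu_w-\nu_w^2}+O(n^{-1/2}).$$

Laplace's method now yields
$$\log D_s=n\big(h_\theta(w_\theta)-c\theta^2/2\big)+g_2(\theta)+O(n^{-1/2})$$
with $g_2$ smooth. By Stirling's formula,
$$\log(B_s/D_s)=n\big(-\theta\log\theta-(1-\theta)+c(1-\theta)^2/2\big)+g_3(\theta)+O(1/n)$$
with $g_3$ smooth. Adding the two expansions proves the lemma. ∎

## Appendix B. Proof of Theorem 1.2(3)

Evaluate all derivatives of $\Xi$ at $(\theta_*,0,0)$, and put
$$\Omega:=\begin{pmatrix}\Xi_{\theta\theta}&\Xi_{\theta a}\\ \Xi_{\theta a}&\Xi_{aa}\end{pmatrix},\qquad v:=\begin{pmatrix}\Xi_{\theta b}\\ \Xi_{ab}\end{pmatrix}.$$
Consider the Hessian of $b\varphi-\Xi$ in all four variables. Expanding along the row and column of $\varphi$ shows that its determinant is $-\det\Omega$. Taking the Schur complement of the $(a,b)$ block shows that it is $\det\Gamma\det Q>0$. So $\Omega$ is invertible.

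For $\varphi$ near $\varphi_*$, let $I_1(\varphi)$ be the local minimum of $I(\cdot,\varphi)$ near $\theta_*$. Then $I_1''(\varphi_*)=1/\sigma^2$. At this minimum we have $\Xi_\theta=\Xi_a=0$, $\Xi_b=\varphi$ and $I_1'(\varphi)=b$. Differentiating these equations in $\varphi$ gives
$$\sigma^2=\Xi_{bb}-v^{\mathsf T}\Omega^{-1}v.\tag{B.1}$$

Now let $c\to\infty$, with absolute implied constants. In a piece, every purple vertex has a red neighbour, as we see by taking $A$ to be that vertex alone. The tree pieces with one red vertex are therefore the stars with a red centre and $i\le3$ purple leaves. For each $i$ their total weight is $(c\beta)^ie^{-c}/i!$. They have $u=1$ for $i\le1$, and $u=0$ otherwise. By Lemma 2.2, the remaining tree pieces satisfy
$$\sum_{|R_H|\ge2}|H|^2\omega_H\le\sum_{r\ge2}\sum_{j\le4r}(2e)^jc^{j-1}e^{-cr}=O(c^7e^{-2c}).$$

It follows that $1-\theta_*=O(c^3e^{-c})$, and hence $\beta(\theta_*)=1-O(c^4e^{-c})$. At $\theta_*$ we also have $(\log\beta)'=O(c)$ and $(\log\beta)''=O(c^2)$.

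The equation $h_\theta'(w_\theta)=0$ gives $w_\theta\ge c\theta$ and $0\le w_\theta'\le c\,(T'/T)(w_\theta)$. Therefore
$$g''(\theta_*)=-1/\theta_*+(T'/T)(w_{\theta_*})\,w'_{\theta_*}=O(c).$$

Combining these estimates,
$$\Xi_{bb}=(c+1)e^{-c}+O(c^7e^{-2c}),\qquad\Xi_{ab}=O(ce^{-c}),\qquad\Xi_{\theta b}=O(c^2e^{-c}),$$
$$\Xi_{\theta\theta}=O(c),\qquad\Xi_{\theta a}=1+O(c^4e^{-c}),\qquad\Xi_{aa}=O(c^3e^{-c}).$$
Thus $\det\Omega=-1+o(1)$ and $v^{\mathsf T}\Omega^{-1}v=O(c^3e^{-2c})$. Substituting into (B.1) gives $\sigma^2=(c+1)e^{-c}+O(c^7e^{-2c})$. ∎
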